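\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Exterior powers of the unit lattice]{Lower bounds for arbitrary elements\\ in exterior powers of the unit lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjectures of Bertrand and of Rodriguez Villegas predict lower bounds for every nonzero element $\omega$ in the $j$-th exterior power of the unit lattice of a number field. Earlier work treats decomposable elements, which correspond to subgroups of units. We treat elements that need not be decomposable. If the field has degree $d$ and $j \ge 2$, we show that the $\ell^1$-norm of $\omega$ is at least $c(\ep) d^{1-\ep}/j!$. This proves the inequality of Rodriguez Villegas for each fixed $j \ge 2$, and we prove it with absolute constants when $j$ is small or is close to the unit rank. We also prove Bertrand's conjecture for all Galois fields and all $j \ge 3$. The two conjectures are not proved in full.
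\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraic number field of degree $d$ with $m$ archimedean places, and assume that the unit rank $r = m-1$ is positive. If $v$ is an archimedean place, we write $d_v$ for its local degree and $\|\ \|_v$ for the absolute value in $v$ that extends the usual one on $\Q$. The image of the unit group under the map
\begin{equation*}
u \mapsto \ell(u) = \bigl(d_v \log \|u\|_v\bigr)_{v | \infty}
\end{equation*}
is a lattice $\Lambda_k \subseteq \R^m$ of rank $r$. If $h$ is the absolute logarithmic Weil height, then
\begin{equation}\label{int1}
\|\ell(u)\|_1 = 2 d\, h(u), \quad\text{and}\quad \|\ell(u)\|_2 \ge 2 d^{1/2} h(u).
\end{equation}

An element $\omega$ of $\w{j} \R^m$ has coordinates $\omega_I$ in the standard basis, indexed by the sets $I$ of $j$ archimedean places. We write $\|\omega\|_1$ and $\|\omega\|_2$ for the $\ell^1$-norm and the Euclidean norm of this vector of coordinates. We say that $\omega$ is {\it decomposable} if it is an exterior product of $j$ vectors.

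Rodriguez Villegas has conjectured that there are absolute constants $c_0 > 0$ and $c_1 > 1$ such that
\begin{equation}\label{RV}
\|\omega\|_1 \ge c_0 c_1^j
\end{equation}
for every number field $k$, every $j \ge 1$, and every $\omega \ne 0$ in $\w{j} \Lambda_k$. A companion conjecture, which grew out of a question of Bertrand \cite{Ber}, asserts that for each $j \ge 2$ there is a constant $c(j) > 0$ such that
\begin{equation}\label{Be}
\|\omega\|_2 \ge c(j)
\end{equation}
for every $k$ and every $\omega \ne 0$ in $\w{j} \Lambda_k$. Both conjectures are discussed in \cite{CFS}.

For $j = 1$ the inequality (\ref{RV}) is Lehmer's problem, and for $j = r$ it follows from Zimmert's bound \cite{Zim} for the regulator. The theorem of Amoroso and David \cite{AD99} on products of heights implies (\ref{Be}) for decomposable $\omega$ when $j \ge 3$, and these authors study covolumes of subgroups of units further in \cite{AD21}. Chinburg, Friedman and Sundstrom \cite{CFS} prove (\ref{RV}) for the decomposable elements attached to subgroups that contain the relative units of an extension of large degree.

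For $2 \le j \le r-2$ most elements of $\w{j} \Lambda_k$ are not decomposable. Moreover, the shortest elements in an exterior power of a lattice need not be decomposable (see Coulangeon \cite{Cou}). Thus a bound for subgroups of rank $j$ does not by itself give (\ref{RV}) or (\ref{Be}). Our first result applies to every element, and gives a lower bound that is independent of the field for each fixed $j \ge 2$.

\begin{theorem}\label{thm1}
For each $\ep > 0$ there is a constant $c(\ep) > 0$ with the following property. If $k$ is a number field of degree $d$, if $j \ge 2$, and if $\omega \ne 0$ belongs to $\w{j} \Lambda_k$, then
\begin{equation}\label{int2}
\|\omega\|_1 \ge c(\ep)\, d^{1-\ep}\, \frac{(19/10)^j}{j!}.
\end{equation}
\end{theorem}

The exponent $1 - \ep$ cannot be replaced by a number larger than $1$. To see this, let $k$ be generated by $n$-th roots $u_1$ and $u_2$ of $1 + \sqrt{2}$ and $2 + \sqrt{3}$. Then $d \le 4n^2$, the degree $d$ tends to infinity with $n$, and (\ref{int1}) shows that $\|\ell(u_1) \wedge \ell(u_2)\|_1$ is at most a constant multiple of $d$.

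To state the second result we need two definitions. The {\it support} of $\omega$ is the smallest primitive sublattice $M \subseteq \Lambda_k$ such that $\omega$ belongs to $\w{j} M$. Let $s$ be its rank. We say that $\omega$ is {\it nondegenerate} if $s - j = 2a$ is even and the map
\begin{equation}\label{int3}
\xi \mapsto \xi \wedge \omega
\end{equation}
from $\w{a} M$ into $\w{a+j} M$ is injective. Decomposable elements are nondegenerate. So are the nonzero exterior powers of an element of degree $2$, by the Lefschetz isomorphism for symplectic vector spaces. In particular, if $j$ and $s$ are even then the determinant of (\ref{int3}) is not identically zero on $\w{j} M$.

\begin{theorem}\label{thm2}
There is an absolute constant $c_0 > 0$ with the following property. Let $j \ge 2$, and let $\omega \ne 0$ be an element of $\w{j} \Lambda_k$ with support of rank $s$. Then
\begin{equation}\label{int4}
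\|\omega\|_1 \ge c_0 (8/7)^j
\end{equation}
whenever one of the following conditions holds.
\begin{itemize}
\item[(i)] $j! \le d^{9/10}$.
\item[(ii)] $js \le d^{9/10}$.
\item[(iii)] $r - j \le r/(4 \log d)$.
\item[(iv)] The element $\omega$ is nondegenerate.
\end{itemize}
In case {\rm (iii)} the same lower bound holds for $\|\omega\|_2$.
\end{theorem}

Our third result concerns the Euclidean norm. Let $\mu_1$ be the Euclidean length of a shortest nonzero vector in $\Lambda_k$.

\begin{theorem}\label{thm3}
Let $j \ge 3$ and $\ep > 0$. There is a constant $c(j, \ep) > 0$ such that
\begin{equation}\label{int5}
\|\omega\|_2 \ge c(j, \ep)\, d^{1/2 - \ep} \min\{1, \mu_1\}
\end{equation}
for every number field $k$ and every $\omega \ne 0$ in $\w{j} \Lambda_k$. If $k/\Q$ is a Galois extension, then
\begin{equation}\label{int6}
\|\omega\|_2 \ge c(j, \ep)\, d^{1/2 - \ep}.
\end{equation}
\end{theorem}

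Thus (\ref{Be}) holds for $j \ge 3$ in the class of all Galois fields. By (\ref{int1}) it also holds, for each fixed $\delta > 0$, in the class of fields whose units of infinite order have height at least $d^{-1+\delta}$.

These theorems fall short of the full conjectures. We do not prove (\ref{RV}) for $j = 1$, or for elements that satisfy none of the four conditions in Theorem \ref{thm2}; for the latter, (\ref{int2}) loses the factor $j!$. We do not prove (\ref{Be}) for $j = 2$, or for fields that contain a unit of height $d^{-1+o(1)}$.

We give a brief outline of the proof of Theorem \ref{thm1}. The contraction of $\omega$ with {\it any} nonzero linear functional on its support is nonzero. Hence one application of Minkowski's theorem lowers the degree from $j$ to $j-1$, at a cost that depends only on $j$ and on the $\ell^1$-covolume of the support. This is proved in section \ref{PL}. The support may have any rank between $j$ and $r$, and so we need covolume estimates in all ranks, even when $j$ is fixed. These are obtained in section \ref{SU}. When the degree has been lowered to $2$, the integrality of the Pfaffian supplies the factor $d^{1-\ep}$.

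\section{Preliminary lemmas}\label{PL}

In this section $\Lambda$ is an arbitrary lattice of rank $r$ in $\R^m$. If $M \subseteq \Lambda$ is a sublattice with basis $x_1, \dots, x_s$, we write
\begin{equation*}
[M] = x_1 \wedge \cdots \wedge x_s, \quad\text{and}\quad \rho(M) = \|[M]\|_1^{1/s}.
\end{equation*}
Then $[M]$ is defined up to sign, and $\|[M]\|_2$ is the covolume of $M$. The set
\begin{equation*}
Z_M = \big\{\bigl(\langle y, x_1 \rangle, \dots, \langle y, x_s \rangle\bigr) : y \in [-1, 1]^m\big\} \subseteq \R^s
\end{equation*}
is a sum of $m$ segments, and the formula for the volume of a zonotope gives
\begin{equation}\label{pl1}
\Vol(Z_M) = 2^s \|[M]\|_1.
\end{equation}
We will also use Minkowski's bound: a lattice of rank $s$ and covolume $D$ in a Euclidean space contains a nonzero vector of length at most $s^{1/2} D^{1/s}$.

Let $\omega \ne 0$ belong to $\w{j} \Lambda$. There is a smallest subspace $V \subseteq \R^m$ such that $\omega$ belongs to $\w{j} V$. It is spanned by the contractions of $\omega$ with $j-1$ elements of the dual lattice, and so it is spanned by the primitive sublattice $M = V \cap \Lambda$. As $M$ is a direct summand of $\Lambda$, the element $\omega$ belongs to $\w{j} M$. Thus $M$ is the support of $\omega$.

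For $y$ in $\R^m$ let $\iota_y$ denote contraction with the functional $\langle y, \cdot \rangle$. If $\iota_y \omega = 0$, then $\omega$ belongs to $\w{j} (V \cap y^{\perp})$. Therefore
\begin{equation}\label{pl2}
\iota_y \omega \ne 0 \quad\text{unless $y$ is orthogonal to $V$.}
\end{equation}

\begin{lemma}\label{lemcon}
Let $j \ge 2$, and let $\omega \ne 0$ in $\w{j} \Lambda$ have support $M$ of rank $s$. Then there are nonzero elements $\omega'$ and $\omega''$ in $\w{j-1} M$ such that
\begin{equation}\label{pl3}
\|\omega'\|_1 \le j\, \rho(M)^{-1} \|\omega\|_1,
\end{equation}
and
\begin{equation}\label{pl4}
\|\omega''\|_2 \le j^{1/2}\, \|[M]\|_2^{-1/s} \|\omega\|_2.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{pl1}) the compact, convex, symmetric set $\rho(M)^{-1} Z_M$ has volume $2^s$, and so it contains a nonzero point of $\Z^s$. That is, there exists $y$ in $\R^m$ with $\max_v |y_v| \le \rho(M)^{-1}$ such that $\langle y, \cdot \rangle$ is integer valued on $M$ and is not identically zero on $M$. Then $\omega' = \iota_y \omega$ belongs to $\w{j-1} M$, and it is nonzero by (\ref{pl2}). We have
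\begin{equation*}
\|\omega'\|_1 \le \sum_I |\omega_I| \sum_{v \in I} |y_v| \le j\, \rho(M)^{-1} \|\omega\|_1.
\end{equation*}

By (\ref{pl2}) the quadratic form $q(y) = \|\iota_y \omega\|_2^2$ is positive definite on $V$. Its trace in an orthonormal basis of $V$ is $j \|\omega\|_2^2$. Hence its determinant in such a basis is at most $\bigl(j \|\omega\|_2^2/s\bigr)^s$. The dual lattice $M^* \subseteq V$ has covolume $\|[M]\|_2^{-1}$. We apply Minkowski's bound to $M^*$ with the norm $q^{1/2}$, and we obtain $y \ne 0$ in $M^*$ such that
\begin{equation*}
q(y) \le j \|\omega\|_2^2\, \|[M]\|_2^{-2/s}.
\end{equation*}
Then $\omega'' = \iota_y \omega$ satisfies (\ref{pl4}).
\end{proof}

The comparison of trace and determinant in this proof is familiar from Kitaoka's work on tensor products of lattices \cite[Chapter 7]{Kit}. In degree $2$ there is a better estimate.

\begin{lemma}\label{lempf}
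Let $\omega \ne 0$ in $\w{2} \Lambda$ have support $M$ of rank $s$. Then
\begin{equation*}
\|\omega\|_1 \ge (2e)^{-1} s\, \rho(M)^2.
\end{equation*}
\end{lemma}

\begin{proof}
In a basis of $M$ the element $\omega$ is given by an alternating integer matrix, which is nonsingular by (\ref{pl2}). Hence $s = 2t$ is even, and the Pfaffian $P$ of this matrix is a nonzero integer. The $t$-th exterior power of $\omega$ is $\pm t!\, P\, [M]$. As $\|\xi \wedge \eta\|_1 \le \|\xi\|_1 \|\eta\|_1$, we get
\begin{equation*}
\|\omega\|_1^t \ge t!\, \rho(M)^{2t} \ge (t/e)^t \rho(M)^{2t}. \qedhere
\end{equation*}
\end{proof}

The next lemma uses a theorem of Lewis \cite{Lew} in the following form. If $V \subseteq \R^m$ is a nonzero subspace, then there exist an inner product $(\ ,\ )$ on $V$, unit vectors $u_1, \dots, u_m$ for this inner product, and numbers $w_v \ge 0$, such that
\begin{equation}\label{pl5}
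x_v = w_v (x, u_v), \quad\text{and}\quad x = \sum_{v} w_v (x, u_v) u_v,
\end{equation}
for each point $x = (x_v)$ in $V$.

\begin{lemma}\label{lemlef}
Let $\omega$ in $\w{j} \Lambda$ be nondegenerate with support $M$. Then
\begin{equation*}
\|\omega\|_1 \ge \bigl(e^{-1/2} \rho(M)\bigr)^j.
\end{equation*}
\end{lemma}

\begin{proof}
Let $V$ be the span of $M$, let $s = \dim V$, and choose an inner product on $V$ that satisfies (\ref{pl5}). We write $|\ |$ for the induced norm on the exterior algebra of $V$, and we set $D = |[M]|$. Taking traces in (\ref{pl5}) gives $\sum_v w_v = s$.

For a set $I$ of indices, let $w_I$ be the product of the $w_v$, and let $u_I$ be the exterior product of the $u_v$, over $v$ in $I$. By (\ref{pl5}) the linear map that sends the $v$-th standard basis vector to $u_v$ is the identity on $V$. Therefore $\omega = \sum_I \omega_I u_I$, and so
\begin{equation}\label{pl6}
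|\omega| \le \|\omega\|_1.
\end{equation}
Let $\theta = D^{-1} [M]$. Then $\theta_I = w_I (\theta, u_I)$ and $\theta = \sum_I \theta_I u_I$, where now $|I| = s$. It follows that $\sum_I w_I (\theta, u_I)^2 = 1$. By Cauchy's inequality
\begin{equation*}
\|\theta\|_1^2 \le \sum_{|I| = s} w_I \le \frac{s^s}{s!} \le e^s,
\end{equation*}
and therefore
\begin{equation}\label{pl7}
D^{1/s} \ge e^{-1/2} \rho(M).
\end{equation}

Write $s - j = 2a$ and $B = \binom{s}{a}$. The lattices $\w{a} M$ and $\w{a+j} M$ both have rank $B$, and their covolumes are $D^{aB/s}$ and $D^{(a+j)B/s}$. The map (\ref{int3}) sends the first injectively into the second, so its determinant in orthonormal bases has absolute value at least $D^{jB/s}$. If $\xi$ is an exterior product of orthonormal vectors, then $|\xi \wedge \omega| \le |\omega|$. Hence Hadamard's inequality gives $D^{j/s} \le |\omega|$. The lemma follows from (\ref{pl6}) and (\ref{pl7}).
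\end{proof}

In the following lemma we use the convention $\w{0} L = \Z$.

\begin{lemma}\label{lemtri}
Let $x_1, \dots, x_r$ be a basis of $\Lambda$, and let $b_i$ be the distance from $x_i$ to the span of $x_1, \dots, x_{i-1}$. Let $0 \le n \le r$, and let $L$ be the projection of $\Lambda$ orthogonal to $x_1, \dots, x_n$. If $\omega \ne 0$ belongs to $\w{j} \Lambda$, then there are a subset $I \subseteq \{1, \dots, n\}$ and an element $\eta \ne 0$ in $\w{j - |I|} L$ such that
\begin{equation*}
\|\omega\|_2 \ge \|\eta\|_2 \prod_{i \in I} b_i.
\end{equation*}
\end{lemma}

\begin{proof}
Let $W$ be the span of $x_1, \dots, x_n$, and let $f_1, \dots, f_n$ be the orthonormal basis of $W$ given by the Gram--Schmidt process. Write
\begin{equation*}
\omega = \sum_{I \subseteq \{1, \dots, n\}} x_I \wedge \xi_I,
\end{equation*}
where $x_I$ is the exterior product of the $x_i$ with $i$ in $I$, and $\xi_I$ is an integral combination of exterior products of $x_{n+1}, \dots, x_r$. The projection $\eta_I$ of $\xi_I$ belongs to $\w{j-|I|} L$, and it is nonzero if $\xi_I$ is nonzero.

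Let $a$ be the least cardinality of a set $I$ with $\xi_I \ne 0$. Then the orthogonal component of $\omega$ in $\w{a} W \otimes \w{j-a} W^{\perp}$ is
\begin{equation}\label{pl8}
\sum_{|I| = a} x_I \wedge \eta_I.
\end{equation}
Now $x_I$ is the sum of $\bigl(\prod_{i \in I} b_i\bigr) f_I$ and a combination of products $f_J$, where the sum of the elements of $J$ is less than the sum of the elements of $I$. Among the sets $I$ that give a nonzero term in (\ref{pl8}), choose one for which this sum is largest. Then the coefficient of $f_I$ in (\ref{pl8}) is $\bigl(\prod_{i \in I} b_i\bigr) \eta_I$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemco}
If $\omega \ne 0$ belongs to $\w{j} \Lambda$, then there is a sublattice $M \subseteq \Lambda$ of rank $j$ such that $\|[M]\|_2 \le r^{r-j} \|\omega\|_2$.
\end{lemma}

\begin{proof}
Let $\mu_1 \le \cdots \le \mu_r$ be the successive minima of $\Lambda$, attained at independent vectors $y_1, \dots, y_r$. Choose a basis of $\Lambda$ such that $x_1, \dots, x_i$ and $y_1, \dots, y_i$ have the same real span for each $i$. Then $b_i \le \mu_i$ and $b_1 \cdots b_r = \|[\Lambda]\|_2$. Lemma \ref{lemtri} with $n = r$ gives
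\begin{equation*}
\|\omega\|_2 \ge \|[\Lambda]\|_2 \bigl(\mu_{j+1} \cdots \mu_r\bigr)^{-1}.
\end{equation*}
Banaszczyk's transference theorem \cite{Ban} provides independent vectors $z_1, \dots, z_r$ in the dual lattice such that $\|z_i\|_2 \le r/\mu_i$ for each $i$. The sublattice $M$ of points in $\Lambda$ orthogonal to $z_{j+1}, \dots, z_r$ has rank $j$. Its covolume is $\|[\Lambda]\|_2$ times the covolume of the primitive sublattice of the dual spanned by these vectors. Hence
\begin{equation*}
\|[M]\|_2 \le \|[\Lambda]\|_2 \prod_{i > j} \|z_i\|_2 \le r^{r-j} \|\omega\|_2. \qedhere
\end{equation*}
\end{proof}

\section{Sublattices of the unit lattice}\label{SU}

We now take $\Lambda = \Lambda_k$. The first lemma is a variant of the counting argument of Loher and Masser \cite{LM}. It is important here that the center of the ball is arbitrary.

\begin{lemma}\label{lemcount}
Let $x$ belong to $\R^m$, and let $T \ge 0$. There are at most $36 d^2 e^T$ points $\lambda$ in $\Lambda_k$ such that $\|\lambda - x\|_1 \le T$.
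\end{lemma}

\begin{proof}
For each such point choose a unit $u$ with $\ell(u) = \lambda$. If $\sigma : k \rightarrow \C$ is an embedding that induces the place $v$, set
\begin{equation*}
z_{\sigma}(u) = \sigma(u) \exp(-x_v/d_v).
\end{equation*}
Let $X = \sum_v x_v$. Then $\sum_{\sigma} \log |z_{\sigma}(u)| = -X$ and $\sum_{\sigma} \bigl|\log |z_{\sigma}(u)|\bigr| \le T$, so that
\begin{equation*}
\sum_{\sigma} \log^+ |z_{\sigma}(u)| \le \tfrac12 (T - X).
\end{equation*}
For complex numbers $z$ and $z'$ define
\begin{equation*}
\Delta(z, z') = \frac{|z - z'|}{\max\{1, |z|\} \max\{1, |z'|\}}.
\end{equation*}
If $u \ne u'$ are two of the chosen units, then the norm of $u - u'$ is a nonzero integer, and therefore
\begin{equation}\label{su1}
\prod_{\sigma} \Delta\bigl(z_{\sigma}(u), z_{\sigma}(u')\bigr) \ge e^{-X} e^{-(T-X)} = e^{-T}.
\end{equation}
Hadamard's inequality for the Vandermonde determinant shows that, for any $d+1$ complex numbers, the geometric mean of $\Delta$ over all pairs is at most $(d+1)^{1/d}$.

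Fix an embedding $\tau$, and let $w$ be the place it induces. Suppose that $d+1$ of the chosen units satisfy $\Delta\bigl(z_{\tau}(u), z_{\tau}(u')\bigr) \le \gamma$ for every pair. The same inequalities hold for the complex conjugate of $\tau$. Taking the geometric mean of (\ref{su1}) over these pairs, we get
\begin{equation}\label{su2}
e^{-T} \le (d+1) \gamma^{d_w}.
\end{equation}
We note that $\Delta(z, z') = |z - z'|$ if both points are in the closed unit disk, and $\Delta(z, z') = |1/z - 1/z'|$ if both are outside it.

If $w$ is real, let $N = \lfloor 2(d+1)e^T \rfloor + 1$, and divide $[-1, 1]$ into $N$ equal intervals. These intervals and their images under inversion cover $\R$. By (\ref{su2}) with $\gamma = 2/N$, each of these $2N$ sets contains at most $d$ of the points $z_{\tau}(u)$. So there are at most $6d(d+1)e^T$ points in all.

If $w$ is complex, let $N = \lfloor (8(d+1)e^T)^{1/2} \rfloor + 1$, and cover the unit disk by $N^2$ squares of side $2/N$. The same argument with $\gamma^2 = 8/N^2$ gives at most $2dN^2 \le 24 d(d+1) e^T$ points. As $d \ge 2$, the lemma follows in both cases.
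\end{proof}

We require two further results. Reisner \cite{Rei} proved that a symmetric zonoid $Z \subseteq \R^s$ with nonempty interior, and its polar body $Z^{\circ}$, satisfy $\Vol(Z) \Vol(Z^{\circ}) \ge 4^s/s!$. The polar body of $Z_M$ is
\begin{equation*}
Z_M^{\circ} = \big\{a \in \R^s : \|a_1 x_1 + \cdots + a_s x_s\|_1 \le 1\big\},
\end{equation*}
and so (\ref{pl1}) gives
\begin{equation}\label{su3}
\Vol(Z_M^{\circ}) \ge \frac{2^s}{s!\, \|[M]\|_1}.
\end{equation}
This way of relating $\|[M]\|_1$ to heights is used by Akhtari and Vaaler \cite{AV}.

Amoroso and David \cite{AD99} proved that for each $n \ge 1$ there are positive constants $C(n)$ and $\kappa(n)$ such that
\begin{equation}\label{AD}
h(\alpha_1) \cdots h(\alpha_n) \ge C(n)\, d^{-1} (\log 3d)^{-\kappa(n)}
\end{equation}
whenever $\alpha_1, \dots, \alpha_n$ are multiplicatively independent elements of a number field of degree $d$.

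\begin{lemma}\label{lemrho}
Let $M \subseteq \Lambda_k$ be a sublattice of rank $s \ge 2$.
\begin{itemize}
\item[(i)] We have $\|[M]\|_1 \ge 2^s/(100\, d^{5/2})$.
\item[(ii)] For each $\delta > 0$ we have $s \rho(M) \gg_{\delta} d^{1 - 1/s - \delta}$.
\item[(iii)] There is an absolute constant $d_0$ such that $\rho(M) \ge 19/10$ if $d \ge d_0$. For all $d$ we have $\rho(M) \gg 1$.
\end{itemize}
\end{lemma}

\begin{proof}
Averaging over translations, we find a translate of $T Z_M^{\circ}$ that contains at least $T^s \Vol(Z_M^{\circ})$ points of $\Z^s$. By (\ref{su3}) and Lemma \ref{lemcount},
\begin{equation*}
\frac{(2T)^s}{s!\, \|[M]\|_1} \le 36 d^2 e^T.
\end{equation*}
We take $T = s$, and we use $s! \le e\, s^{s + 1/2} e^{-s}$ and $s \le d$. This proves (i).

By (\ref{int1}), (\ref{su3}), and Minkowski's theorem on successive minima, there are multiplicatively independent units $u_1, \dots, u_s$ such that
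\begin{equation*}
\prod_{i=1}^s 2 d\, h(u_i) \le s!\, \|[M]\|_1 \le \bigl(s \rho(M)\bigr)^s.
\end{equation*}
Let $n = \min\{s, \lceil 2/\delta \rceil\}$. The geometric mean of the numbers $h(u_i)$ is at least the geometric mean of the $n$ smallest of them. By (\ref{AD}) the latter is $\gg_{\delta} d^{-1/n - \delta/2}$. As $1/n \le 1/s + \delta/2$, this proves (ii).

If $s \le d^{1/4}$, then (ii) with $\delta = 1/8$ gives $\rho(M) \gg d^{1/8}$. If $s > d^{1/4}$, then (i) gives $\rho(M) \ge 2 - o(1)$ as $d \rightarrow \infty$. This proves the first assertion in (iii). For $d < d_0$ we have $s < d_0$, and (ii) gives $\rho(M) \gg 1$.
\end{proof}

\section{The $\ell^1$-norm}

\begin{proof}[Proof of Theorem {\rm \ref{thm1}}]
Set $\omega_j = \omega$. By repeated use of (\ref{pl3}) we obtain nonzero elements $\omega_i$ in $\w{i} \Lambda_k$ for $2 \le i \le j$, with supports
\begin{equation*}
M_2 \subseteq M_3 \subseteq \cdots \subseteq M_j,
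\end{equation*}
such that
\begin{equation}\label{pr1}
\|\omega_i\|_1 \ge i^{-1} \rho(M_i) \|\omega_{i-1}\|_1 \quad\text{for $3 \le i \le j$.}
\end{equation}
The rank $s_i$ of $M_i$ is at least $i$. By (iii) of Lemma \ref{lemrho}, we have
\begin{equation}\label{pr2}
\|\omega\|_1 \gg \frac{(19/10)^j}{j!} \|\omega_2\|_1.
\end{equation}
The implied constant is absolute, because $j < d_0$ whenever $d < d_0$.

Let $\delta = \ep/2$. We claim that
\begin{equation}\label{pr3}
\rho(M_2) \gg_{\delta} d^{1/s_2 - \delta}.
\end{equation}
If $s_2 \ge 1/\delta$, this follows from $\rho(M_2) \gg 1$. If $s_2 < 1/\delta$, it follows from (ii) of Lemma \ref{lemrho}, since $1 - 1/s_2 \ge 1/s_2$. Now Lemma \ref{lempf}, (ii) of Lemma \ref{lemrho}, and (\ref{pr3}) give
\begin{equation*}
\|\omega_2\|_1 \gg s_2\, \rho(M_2)^2 \gg_{\delta} d^{1 - 1/s_2 - \delta}\, d^{1/s_2 - \delta} = d^{1 - \ep}.
\end{equation*}
Together with (\ref{pr2}) this proves (\ref{int2}).
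\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{thm2}}]
We first suppose that $d$ exceeds a sufficiently large absolute constant.

In case (i) the inequality (\ref{int4}) follows from (\ref{int2}) with $\ep = 1/10$.

In case (ii) we may assume that $j > 40$, for otherwise (\ref{int2}) suffices. We use the elements $\omega_i$ from the previous proof. If $i > 40$ then $40 < s_i \le s$, and (ii) of Lemma \ref{lemrho} with $\delta = 1/40$ gives
\begin{equation*}
\rho(M_i) \gg d^{19/20}/s \ge d^{1/20} j.
\end{equation*}
Hence $\rho(M_i) \ge 2i$, and (\ref{pr1}) implies that $\|\omega\|_1 \ge 2^{j-40} \|\omega_{40}\|_1$. By Theorem \ref{thm1} we have $\|\omega_{40}\|_1 \gg 1$, and (\ref{int4}) follows.

In case (iii) write $t = r - j$, and let $M$ be the sublattice given by Lemma \ref{lemco}. The element $[M]$ has $\binom{m}{t+1} \le d^{t+1}$ coordinates. By Cauchy's inequality and (i) of Lemma \ref{lemrho},
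\begin{equation}\label{pr4}
\|\omega\|_1 \ge \|\omega\|_2 \ge d^{-t} d^{-(t+1)/2} \|[M]\|_1 \ge \frac{2^j}{100\, d^{3 + 3t/2}}.
\end{equation}
The hypothesis implies that $d^{3t/2} \le e^{3r/8}$. We also have $d \le 2r + 2$, and $r = (1 + o(1)) j$ as $d \rightarrow \infty$. Hence the right hand side of (\ref{pr4}) is at least $\bigl(2 e^{-3/8} - o(1)\bigr)^j$. This is sufficient because $2 e^{-3/8} > 8/7$.

In case (iv) we combine Lemma \ref{lemlef} with (iii) of Lemma \ref{lemrho}, and we note that $(19/10) e^{-1/2} > 8/7$.

Finally, if $d$ is bounded then so are $j$ and $t$. The inequality (\ref{pr4}) was proved without any restriction on $d$ or $t$, and in this case it bounds both norms from below by a positive constant. The theorem follows after decreasing $c_0$.
\end{proof}

\section{The Euclidean norm}

The lattice $\Lambda_k$ may contain vectors of very small Euclidean length, but (\ref{AD}) shows that they lie in a subspace of bounded dimension. We use Lemma \ref{lemtri} to remove that subspace before contracting.

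\begin{proof}[Proof of Theorem {\rm \ref{thm3}}]
Let $N$ be an integer with $N > j$ and $N \ge (2j+1)/\ep$. In this proof implied constants depend only on $j$, $\ep$ and $N$. Let $\mu_1 \le \cdots \le \mu_r$ be the Euclidean successive minima of $\Lambda_k$. By (\ref{int1}) and (\ref{AD}) we have
\begin{equation}\label{eu1}
\mu_1 \cdots \mu_a \gg d^{a/2 - 1 - 1/N} \quad\text{for $1 \le a \le \min\{N, r\}$.}
\end{equation}

Choose a basis $x_1, \dots, x_r$ as in the proof of Lemma \ref{lemco}. The lattice generated by $x_1, \dots, x_{i-1}$ has covolume at most $\mu_1 \cdots \mu_{i-1}$. If $i \le N$, then by Minkowski's theorem every sublattice of rank $i$ has covolume $\gg \mu_1 \cdots \mu_i$. It follows that, for $i \le N$, each point of $\Lambda_k$ outside the span of $x_1, \dots, x_{i-1}$ is at distance $\gg \mu_i$ from that span. In particular $b_i \gg \mu_i$.

We apply Lemma \ref{lemtri} with $n = \min\{N-1, r\}$. This gives an integer $a$ with $0 \le a \le j$, and an element $\eta \ne 0$ in $\w{j-a} L$, such that
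\begin{equation}\label{eu2}
\|\omega\|_2 \gg \mu_1 \cdots \mu_a \|\eta\|_2.
\end{equation}
If $a = j$, then $\eta$ is a nonzero integer. As $j \ge 3$, we obtain $\|\omega\|_2 \gg d^{1/2 - 1/N}$ from (\ref{eu1}), and this implies (\ref{int5}).

Suppose that $a < j$. Then $L$ is not zero, so that $r \ge N$ and $n = N-1$. By (\ref{eu1}), every nonzero vector $y$ in $L$ satisfies
\begin{equation}\label{eu3}
\|y\|_2 \gg \mu_N \ge (\mu_1 \cdots \mu_N)^{1/N} \gg d^{1/2 - 2/N}.
\end{equation}
If $M \subseteq L$ has rank $s$, then $s \le d$, and Minkowski's bound together with (\ref{eu3}) gives
\begin{equation*}
\|[M]\|_2^{1/s} \gg d^{-2/N}.
\end{equation*}
We apply (\ref{pl4}) in the lattice $L$ a total of $j - a - 1$ times, beginning with $\eta$. The result is a nonzero vector $y$ in $L$ with $\|y\|_2 \ll d^{2(j-a-1)/N} \|\eta\|_2$. Then (\ref{eu3}) shows that
\begin{equation}\label{eu4}
\|\eta\|_2 \gg d^{1/2 - 2j/N}.
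\end{equation}
The product $\mu_1 \cdots \mu_a$ equals $1$ if $a = 0$, and it equals $\mu_1$ if $a = 1$. If $a \ge 2$ it is $\gg d^{-1/N}$ by (\ref{eu1}). Thus (\ref{eu2}) and (\ref{eu4}) give
\begin{equation*}
\|\omega\|_2 \gg d^{1/2 - (2j+1)/N} \min\{1, \mu_1\},
\end{equation*}
and this proves (\ref{int5}).

Now assume that $k/\Q$ is a Galois extension. Amoroso and Masser \cite{AM} proved that for each $\delta > 0$, every element $\alpha$ of infinite order in $k^{\times}$ satisfies $h(\alpha) \gg_{\delta} d^{-1/2 - \delta}$. By (\ref{int1}) we have $\mu_1 \gg d^{-\ep/2}$. Then (\ref{int6}) follows from (\ref{int5}) with $\ep/2$ in place of $\ep$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} S.~Akhtari and J.~D.~Vaaler, A bound for the exterior product of $S$-units, {\it Algebra Number Theory} {\bf 18} (2024).

\bibitem{AD99} F.~Amoroso and S.~David, Le probl\`eme de Lehmer en dimension sup\'erieure, {\it J. Reine Angew. Math.} {\bf 513} (1999), 145--179.

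\bibitem{AD21} F.~Amoroso and S.~David, Covolumes, unit\'es, r\'egulateur: conjectures de D.~Bertrand et F.~Rodriguez-Villegas, {\it Ann. Math. Qu\'e.} {\bf 45} (2021), 1--18.

\bibitem{AM} F.~Amoroso and D.~Masser, Lower bounds for the height in Galois extensions, {\it Bull. Lond. Math. Soc.} {\bf 48} (2016), 1008--1012.

\bibitem{Ban} W.~Banaszczyk, New bounds in some transference theorems in the geometry of numbers, {\it Math. Ann.} {\bf 296} (1993), 625--635.

\bibitem{Ber} D.~Bertrand, Duality on tori and multiplicative dependence relations, {\it J. Austral. Math. Soc. Ser. A} {\bf 62} (1997), 198--216.

\bibitem{CFS} T.~Chinburg, E.~Friedman and J.~Sundstrom, On Bertrand's and Rodriguez Villegas' higher-dimensional Lehmer conjecture, with an appendix by F.~Rodriguez Villegas, {\it Pacific J. Math.} {\bf 321} (2022), 119--165.

\bibitem{Cou} R.~Coulangeon, Minimal vectors in the second exterior power of a lattice, {\it J. Algebra} {\bf 194} (1997), 467--476.

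\bibitem{Kit} Y.~Kitaoka, {\it Arithmetic of Quadratic Forms}, Cambridge University Press, 1993.

\bibitem{Lew} D.~R.~Lewis, Finite dimensional subspaces of $L_p$, {\it Studia Math.} {\bf 63} (1978), 207--212.

\bibitem{LM} T.~Loher and D.~Masser, Uniformly counting points of bounded height, {\it Acta Arith.} {\bf 113} (2004), 277--297.

\bibitem{Rei} S.~Reisner, Zonoids with minimal volume-product, {\it Math. Z.} {\bf 192} (1986), 339--346.

\bibitem{Zim} R.~Zimmert, Ideale kleiner Norm in Idealklassen und eine Regulatorabsch\"atzung, {\it Invent. Math.} {\bf 62} (1981), 367--380.

\end{thebibliography}

\end{document}
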